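\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, hyperref}
{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}
\numberwithin{equation}{section}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Products of Schur functions and folding]{Positive differences of products\\ of Schur functions by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deal the parts of two partitions alternately, largest first, into two new partitions. Fomin, Fulton, Li and Poon conjectured that this increases the product of the two Schur functions by a Schur-positive amount. Bergeron and McNamara extended the conjecture to skew shapes and proved it for several families, and Lam, Postnikov and Pylyavskyy proved it in general. We give a short proof of the general statement, using only the symmetry of skew Schur polynomials and the bialternant formula. We show that the Schur coefficients of a product count integer Lipschitz functions, with the two shapes entering as boundary values. The inequality then follows by folding these functions.
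\end{abstract}

\maketitle

{\parskip=0pt\footnotesize \tableofcontents}
\parskip=6pt

\section{Introduction}

Schur functions are at once the characters of the general linear groups and the representatives of Schubert classes in Grassmannians. In both roles one needs the \emph{Littlewood-Richardson coefficients}, defined by
\[
s_\mu s_\nu=\sum_\theta c^\theta_{\mu\nu}\,s_\theta .
\]
A symmetric function is \emph{Schur-positive} if its coefficients in the Schur basis are non-negative. To say that a difference $s_\lambda s_\rho-s_\mu s_\nu$ is Schur-positive is thus to say that $c^\theta_{\mu\nu}\le c^\theta_{\lambda\rho}$ for every $\theta$.

Our subject is the \emph{$\sim$-operation}, introduced by Fomin, Fulton, Li and Poon \cite{FFLP}. List the parts of $\mu$ and $\nu$ together as $\gamma_1\ge\gamma_2\ge\cdots$, and put
\[
(\mu,\nu)^\sim:=\big((\gamma_1,\gamma_3,\ldots),\,(\gamma_2,\gamma_4,\ldots)\big).
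\]
We will prove the following statement.

\begin{theorem}\label{main}
Let $\mu/\alpha$ and $\nu/\beta$ be any skew shapes, and set $(\lambda,\rho)=(\mu,\nu)^\sim$ and $(\sigma,\tau)=(\alpha,\beta)^\sim$. Then
\[
s_{\lambda/\sigma}\,s_{\rho/\tau}-s_{\mu/\alpha}\,s_{\nu/\beta}
\]
is Schur-positive.
\end{theorem}

The case $\alpha=\beta=\emptyset$ was conjectured in \cite{FFLP}, and the skew version is Conjecture~5.2 of Bergeron and McNamara \cite{BM}. Their main results are special cases of it. They treat pairs of horizontal strips, of vertical strips and of skewed hooks \cite[Theorem~5.6]{BM}, as well as ordinary shapes that are hooks or satisfy $\mu+\nu=\lambda+\rho$ \cite[Propositions~3.3 and~4.1]{BM}. The argument below covers all shapes at once.

Theorem~\ref{main} was first proved by Lam, Postnikov and Pylyavskyy \cite{LPP}. They use the Schur-positivity of Temperley-Lieb immanants \cite{RS}, which rests on a theorem of Haiman \cite{Hai} and hence on the Kazhdan-Lusztig conjecture. Nguyen and Pylyavskyy \cite{NP} later obtained that positivity from crystals, by verifying Stembridge's axioms. A different route is due to Speyer \cite{Spe}, and was extended to skew shapes by Le and Nguyen \cite{LN}. It transforms hives by the octahedron recurrence, and then applies $L$-convexity and the Ahlswede-Daykin inequality. That route also gives stronger inequalities, which we do not address.

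Our proof needs none of these tools, and does not assume the Littlewood-Richardson rule. We encode two tableaux by arrays $u$ and $v$, fix $u+v$, and regard $u-v$ as a Lipschitz function on a grid. The lattice condition that selects the Schur coefficients is not symmetric in $u$ and $v$. The new point, Proposition~\ref{lipschitz}, is that imposing this condition has the same effect on the count as \emph{forgetting} the values of $u-v$ at certain sites. What remains is symmetric, and can be folded.

\begin{remark}
The other ingredients have earlier sources. Proposition~\ref{rule} is essentially a transposed form of the rule of Nguyen, Nguyen and Woodruff \cite{NNW}, and we prove it by adapting Stembridge's cancellation argument \cite{Ste}. The plan of freezing half of the data, so that the other half obeys difference inequalities, comes from \cite{Spe}. The fold in Lemma~\ref{fold} is a form of the cell transfer that Lam and Pylyavskyy \cite{LP} used to prove monomial positivity; compare also cluster swapping \cite{She}.
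\end{remark}

Section~\ref{background} fixes notation. In Section~\ref{interleaved} we expand a product of two skew Schur functions, and in Section~\ref{symmetric} we rewrite the expansion in terms of Lipschitz functions. Theorem~\ref{main} is deduced in Section~\ref{folding}. Section~\ref{examples}, which is not needed for the proof, contains an example and a shortcut for strips and skewed hooks.

\section{Background and Notation}\label{background}

We write $\mu'_j$ for the height of the $j$th column of $\mu$. Exactly $\mu'_j+\nu'_j$ of the $\gamma_i$ are at least $j$, and these are dealt alternately. Hence, as observed in \cite{BM},
\begin{equation}\label{columns}
\lambda'_j=\left\lceil\frac{\mu'_j+\nu'_j}{2}\right\rceil,\qquad
\rho'_j=\left\lfloor\frac{\mu'_j+\nu'_j}{2}\right\rfloor,
\end{equation}
and likewise for $\sigma$ and $\tau$. In particular, $\sigma\subseteq\lambda$ and $\tau\subseteq\rho$.

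Fix positive integers $m$ and $n$. All our skew shapes lie in the first $m$ columns, and we work in the variables $x_1,\ldots,x_n$. The polynomial $s_{\mu/\alpha}$ is the generating function, by content, of the semistandard tableaux of shape $\mu/\alpha$ with entries at most $n$. We use two classical facts \cite[Theorems~7.10.2 and~7.15.1]{EC2}. First, $s_{\mu/\alpha}$ is symmetric. Second, if $\A=\sum_{g\in S_n}\operatorname{sgn}(g)\,g$ and $\delta=(n-1,\ldots,1,0)$, then
\begin{equation}\label{bialternant}
\A(x^{\delta+\theta})=\A(x^\delta)\,s_\theta
\end{equation}
for each partition $\theta$ with at most $n$ parts.

A \emph{column} is an integer sequence $c=(c(0),\ldots,c(n))$ whose steps $c(k)-c(k-1)$ are all $0$ or $1$. We call $c(k)$ its value at \emph{level} $k$, and write $\wt(c)\in\{0,1\}^n$ for its vector of steps. A tableau of shape $\mu/\alpha$ is recorded by the columns $u_1,\ldots,u_m$, where
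\[
u_j(k):=\alpha'_j+\#\{\text{entries at most $k$ in column $j$}\}.
\]
This identifies the semistandard tableaux of shape $\mu/\alpha$ with the lists of columns $u=(u_1,\ldots,u_m)$ that satisfy $u_j(0)=\alpha'_j$, $u_j(n)=\mu'_j$ and the \emph{row conditions}
\[
u_j(k)\ge u_{j+1}(k)\qquad(1\le j<m,\ 0\le k\le n).
\]
For $0<k<n$ and any sequence $c$, put
\[
\Delta_kc:=2c(k)-c(k-1)-c(k+1).
\]
For a column, this is the number of entries $k$ minus the number of entries $k+1$, so it lies in $\{-1,0,1\}$. The next lemma says that certain row conditions come for free.

\begin{lemma}\label{free}
Let $c$ and $c^*$ be columns with $c\ge c^*$ at levels $k-1$ and $k+1$. If $\Delta_kc\ge0$ or $\Delta_kc^*\le0$, then $c(k)\ge c^*(k)$.
\end{lemma}

\begin{proof}[\bf Proof.]
We have $2\,(c(k)-c^*(k))\ge\Delta_kc-\Delta_kc^*\ge-1$, and the left-hand side is even.
\end{proof}

\section{An Interleaved Littlewood-Richardson Rule}\label{interleaved}

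Given tableaux $u$ and $v$, read their columns alternately, from right to left:
\[
(c_1,c_2,\ldots,c_{2m}):=(u_m,v_m,u_{m-1},v_{m-1},\ldots,u_1,v_1).
\]
The row conditions become $c_{t+2}\ge c_t$. Let $\pi_t:=\wt(c_1)+\cdots+\wt(c_t)$, and call $\Delta_kc_1+\cdots+\Delta_kc_t$ the \emph{$k$-balance at time $t$}. It is the $k$th entry of $\pi_t$ minus the $(k+1)$st. We say that $(u,v)$ is a \emph{lattice pair} if all its balances are non-negative, that is, if every $\pi_t$ is a partition.

\begin{proposition}\label{rule}
We have $s_{\mu/\alpha}\,s_{\nu/\beta}=\sum s_{\pi_{2m}}$, summed over the lattice pairs of shapes $(\mu/\alpha,\nu/\beta)$.
\end{proposition}

\begin{proof}[\bf Proof.]
Since the product is symmetric,
\[
\A(x^\delta)\,s_{\mu/\alpha}\,s_{\nu/\beta}=\sum_{(u,v)}\A(x^{\delta+\pi_{2m}}),
\]
summed over all pairs of tableaux of these shapes. By \eqref{bialternant}, it suffices to show that the non-lattice pairs contribute zero.

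For such a pair, let $t$ be the first time at which a balance is negative, and take the least $k$ for which this happens. The $k$-balance is $0$ at time $t-1$ and $-1$ at time $t$. Thus $\Delta_kc_t=-1$. If $t>1$, then also $\Delta_kc_{t-1}\le0$, because the balance at time $t-2$ is non-negative.

Group together the pairs that have the same $c_1,\ldots,c_t$, and hence the same $t$ and $k$, and whose later columns agree at all levels other than $k$. Within a group, only the values $c_i(k)$ with $i>t$ vary. The only conditions tying them to the first $t$ columns are
\[
c_{t+1}(k)\ge c_{t-1}(k)\qquad\text{and}\qquad c_{t+2}(k)\ge c_t(k),
\]
where these columns exist, and both are automatic by Lemma~\ref{free}. So the members of the group are obtained by filling two fixed skew shapes with $k$ and $k+1$ in all semistandard ways. The sum of $x^{\delta+\pi_{2m}}$ over the group is therefore $x^{\delta+\pi_t}F$, with $F$ symmetric in $x_k$ and $x_{k+1}$. As the $k$-balance at time $t$ is $-1$, the monomial $x^{\delta+\pi_t}$ is also symmetric in these two variables. Hence $\A(x^{\delta+\pi_t}F)=0$.
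\end{proof}

\section{A Symmetric Form of the Rule}\label{symmetric}

We view $u$ and $v$ as functions on the grid of \emph{sites} $(j,k)$, where $1\le j\le m$ and $0\le k\le n$. The \emph{boundary} consists of the sites of levels $0$ and $n$. Throughout this section, fix an array $z$ that is the sum of the two tableaux of some lattice pair. All pairs with $u+v=z$ have the same content $\pi_{2m}$, which we denote by $\theta(z)$.

The array $z$ also determines the balances at even times, namely
\[
b_j(k):=\sum_{i>j}\Delta_kz_i\ \ge0\qquad(0\le j\le m,\ 0<k<n).
\]
Call a non-boundary site $(j,k)$ \emph{tight} if $b_j(k)=b_{j-1}(k)=0$. All other sites, including those of the boundary, are \emph{loose}. If $u$ and $v$ are lists of columns with sum $z$, then the $k$-balance just after reading $u_j$ is
\[
b_j(k)+\Delta_ku_j=b_{j-1}(k)-\Delta_kv_j .
\]
This cannot be negative at a loose site. So, for each $k$,
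\begin{equation}\label{tight}
\text{all $k$-balances are $\ge0$}\iff\Delta_ku_j\ge0\text{ whenever $(j,k)$ is tight.}
\end{equation}

Next we give lengths to the edges of the grid. The edge from $(j,k)$ to $(j+1,k)$ has length $z_j(k)-z_{j+1}(k)$. The edge from $(j,k-1)$ to $(j,k)$ has length $1$ if $z_j(k)-z_j(k-1)$ is $1$, and length $0$ if it is $0$ or $2$. Let $d(p,q)$ be the length of a shortest path between the sites $p$ and $q$, and note that $d(p,q)\equiv z(p)-z(q)\pmod2$. An integer function $w$ on a set of sites will be called \emph{Lipschitz} if
\[
w(p)\equiv z(p)\pmod 2\qquad\text{and}\qquad|w(p)-w(q)|\le d(p,q)
\]
for all $p$ and $q$ in that set. For an integer function $f$ on the boundary, let $E_z(f)$ be the number of Lipschitz functions \emph{on the loose sites} that extend $f$. This number is finite, since the grid is connected.

\begin{proposition}\label{lipschitz}
Suppose that $z_j(0)=\alpha'_j+\beta'_j$ and $z_j(n)=\mu'_j+\nu'_j$ for all $j$, and put
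\[
f(j,0):=\alpha'_j-\beta'_j,\qquad f(j,n):=\mu'_j-\nu'_j .
\]
Then there are exactly $E_z(f)$ lattice pairs of shapes $(\mu/\alpha,\nu/\beta)$ with sum $z$.
\end{proposition}

\begin{proof}[\bf Proof.]
Two integers with sum $\ell$ are both non-negative exactly when they differ by at most $\ell$. Two integers with sum $0$, $1$ or $2$ both lie in $\{0,1\}$ exactly when they differ by at most $0$, $1$ or $0$, respectively. Applying this along each edge, we see that $(u,v)\mapsto u-v$ is a bijection from all pairs of tableaux of the given shapes with sum $z$ to the Lipschitz extensions of $f$ to the whole grid. It remains to show that each Lipschitz extension $g$ of $f$ to the loose sites comes from exactly one lattice pair.

\emph{Uniqueness.} The function $g$ determines $u=(z+g)/2$ at the loose sites. Between two consecutive loose sites of column $j$, the steps of $u_j$ are weakly decreasing, by \eqref{tight}. A weakly decreasing sequence of $0$'s and $1$'s of given length is determined by its sum. So $u$ is determined, and with it $v=z-u$.

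\emph{Existence.} As in \cite{McS}, set
\[
w(q):=\min_{p\text{ loose}}\big(g(p)+d(p,q)\big).
\]
This function has the parity of $z$, agrees with $g$ at the loose sites, and is Lipschitz by the triangle inequality. Every Lipschitz extension of $g$ is at most $w$. We claim that the pair $(u,v)$ corresponding to $w$ is a lattice pair.

If it is not, then by \eqref{tight} there is a $k$ for which
\[
J:=\{j:(j,k)\text{ is tight and }\Delta_ku_j=-1\}
\]
is non-empty. For $j\in J$ we have $\Delta_kz_j=0$, so $\Delta_kv_j=1$. For all $j\in J$ at once, add $1$ to $u_j(k)$ and subtract $1$ from $v_j(k)$. This turns a $k+1$ into a $k$ in $u_j$, and a $k$ into a $k+1$ in $v_j$. We obtain lists of columns $\hat u$ and $\hat v$ with sum $z$, and their $k$-balances are non-negative by \eqref{tight}.

The only row conditions that might now fail are
\[
\hat u_{j-1}(k)\ge\hat u_j(k)\qquad\text{and}\qquad\hat v_j(k)\ge\hat v_{j+1}(k),\qquad j\in J,
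\]
where these columns exist. The $k$-balance just before reading $\hat u_{j-1}$ is $b_{j-1}(k)=0$, so $\Delta_k\hat u_{j-1}\ge0$. The $k$-balance just after reading $\hat v_{j+1}$ is $b_j(k)=0$, so $\Delta_k\hat v_{j+1}\le0$. Levels $k\pm1$ have not changed, so both conditions hold by Lemma~\ref{free}. Thus $\hat u-\hat v$ is a Lipschitz extension of $g$ that exceeds $w$ at some site, a contradiction.
\end{proof}

\section{Folding}\label{folding}

With $z$ fixed, the shapes enter Proposition~\ref{lipschitz} only through $f$. We now show that folding $f$ about an integer cannot decrease the count.

\begin{lemma}\label{fold}
For every integer $a$,
\[
E_z(f)\le E_z\big(a+|f-a|\big)=E_z\big(a-|f-a|\big).
\]
\end{lemma}

\begin{proof}[\bf Proof.]
The reflection $w\mapsto2a-w$ preserves the Lipschitz property, which gives the equality. For the inequality, let $w$ be counted by $E_z(f)$. Form a graph on the loose sites by joining $p$ and $q$ when
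\[
|w(p)-a|+|w(q)-a|>d(p,q).
\]
Since $w$ is Lipschitz, its values at joined sites lie strictly on the same side of $a$. Define $w^*$ by reflecting $w$ on each component that contains a boundary site with $f<a$, and leaving it unchanged elsewhere. The boundary values of $w^*$ are $a+|f-a|$.

If $p$ and $q$ are in the same component, then $|w^*(p)-w^*(q)|=|w(p)-w(q)|$. Otherwise they are not joined, and
\[
|w^*(p)-w^*(q)|\le|w(p)-a|+|w(q)-a|\le d(p,q).
\]
So $w^*$ is Lipschitz. Finally, the graph depends only on $|w-a|=|w^*-a|$. Knowing $w^*$ and $f$, we can therefore find the reflected components and recover $w$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}.]
Take $m\ge\max(\mu_1,\nu_1)$, and take $n\ge|\mu/\alpha|+|\nu/\beta|$ so that nothing is lost by using $n$ variables. Let $z$ be the sum of a lattice pair of shapes $(\mu/\alpha,\nu/\beta)$, and let $f$ be as in Proposition~\ref{lipschitz}. By \eqref{columns}, that proposition also applies to $(\lambda/\sigma,\rho/\tau)$ with the same $z$. The boundary function of these shapes is $\bar f$, the remainder of $f$ modulo $2$.

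Folding upwards about $0$ and then downwards about $1$ applies the map
\[
y\longmapsto1-\big||y|-1\big|
\]
to each boundary value. This map fixes $0$ and $1$, sends $-1$ to $1$, and lowers $|y|$ by $2$ when $|y|\ge2$. Finitely many repetitions thus turn $f$ into $\bar f$, and Lemma~\ref{fold} gives $E_z(f)\le E_z(\bar f)$.

So, for every $z$, the shapes $(\lambda/\sigma,\rho/\tau)$ have at least as many lattice pairs with sum $z$ as the shapes $(\mu/\alpha,\nu/\beta)$. Each of these pairs contributes $s_{\theta(z)}$ in Proposition~\ref{rule}, and the theorem follows.
\end{proof}

\begin{remark}
The single fold $f\mapsto|f|$ replaces each pair of column heights by their maximum and minimum. The same proof therefore shows that
\[
s_{(\mu\vee\nu)/(\alpha\vee\beta)}\,s_{(\mu\wedge\nu)/(\alpha\wedge\beta)}-s_{\mu/\alpha}\,s_{\nu/\beta}
\]
is Schur-positive, where $\vee$ and $\wedge$ denote the union and intersection of diagrams. This is \cite[Theorem~5]{LPP}.
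\end{remark}

The version for several shapes follows by the usual reduction to pairs, as in \cite{FFLP,BM}.

\begin{corollary}
Given skew shapes $\mu^1/\alpha^1,\ldots,\mu^r/\alpha^r$, deal all the parts of the $\mu^i$ cyclically, largest first, into $\lambda^1,\ldots,\lambda^r$. Deal those of the $\alpha^i$ into $\sigma^1,\ldots,\sigma^r$ in the same way. Then $\prod_is_{\lambda^i/\sigma^i}-\prod_is_{\mu^i/\alpha^i}$ is Schur-positive.
\end{corollary}

\begin{proof}[\bf Proof.]
Apply the $\sim$-operation to two of the shapes, taken in their given order, for as long as this changes something. Each step adds a Schur-positive function to the product, by Theorem~\ref{main} and Proposition~\ref{rule}. By \eqref{columns}, a step either lowers the sum of the squares of all column heights, or preserves it and moves larger heights to earlier shapes. So the process stops. At that point the $j$th column heights of the $r$ outer partitions have their original sum, are weakly decreasing, and differ by at most $1$. These are the heights produced by dealing, and the same holds for the inner partitions.
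\end{proof}

\section{An Example and Some Special Cases}\label{examples}

Take $m=2$, $n=3$, $z_1=(0,2,3,4)$ and $z_2=(0,1,2,2)$, so that $\theta(z)=321$. The only tight site is $(2,1)$. For ordinary shapes, $f$ vanishes at level $0$, and edges of length zero force $w(1,1)=0$ and $w(2,2)=f(2,3)$. The remaining value $w(1,2)$ is odd, and must be within $1$ of each of $0$, $f(1,3)$ and $f(2,3)$.

For the pair $(22,11)$ we have $f(1,3)=0$ and $f(2,3)=2$, so $w(1,2)=1$. For $(22,11)^\sim=(21,21)$, both boundary values are $0$, and $w(1,2)=\pm1$. This accounts for $c^{321}_{22,11}=1$ and $c^{321}_{21,21}=2$.

\begin{remark}
For the three families of \cite[Theorem~5.6]{BM} alone, Pieri's rule is enough. The following argument is theirs, with the lemmas on dominance order replaced by exchanges of two factors. Write $h_p=s_{(p)}$ and $e_p=s_{(1^p)}$. Since
\[
h_ph_q=\sum_{i=0}^{\min(p,q)}s_{(p+q-i,\,i)},
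\]
raising $\min(p,q)$ with $p+q$ fixed adds a Schur-positive function to $h_ph_q$. By conjugation, the same is true of $e_pe_q$.

\begin{itemize}\itemsep=4pt
\item[(i)] \emph{Horizontal strips} are defined by $\mu'_j-\alpha'_j\le1$, a condition preserved by \eqref{columns}, and they satisfy $s_{\mu/\alpha}=\prod_ih_{\mu_i-\alpha_i}$. The two shapes match outer parts with inner parts, padded with zeros, and the $\sim$-operation produces the order-preserving matching. We reach it by finitely many exchanges. If $p>q$ are matched with $p^*<q^*$, we replace $h_{p-p^*}h_{q-q^*}$ by $h_{p-q^*}h_{q-p^*}$, which raises the smaller index.

\item[(ii)] \emph{Vertical strips} are defined by $\alpha'_j\ge\mu'_{j+1}$, also preserved by \eqref{columns}, and they satisfy $s_{\mu/\alpha}=\prod_je_{\mu'_j-\alpha'_j}$. For each $j$, the $\sim$-operation replaces the two indices by two with the same sum that differ by at most $1$.

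\item[(iii)] \emph{Skewed hooks} have $\mu$ and $\alpha$ non-empty hooks, so $s_{\mu/\alpha}=h_{\mu_1-\alpha_1}e_{\mu'_1-\alpha'_1}$. The $\sim$-operation preserves pairs of non-empty hooks. It acts on the two factors $h$ as in (i), and on the two factors $e$ as in (ii).
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} F.~Bergeron and P.~McNamara, \emph{Some positive differences of products of Schur functions}, arXiv:math/0412289 (2004).

\bibitem{FFLP} S.~Fomin, W.~Fulton, C.-K.~Li and Y.-T.~Poon, \emph{Eigenvalues, singular values, and Littlewood-Richardson coefficients}, Amer. J. Math. \textbf{127} (2005), 101--127.

\bibitem{Hai} M.~Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993), 569--595.

\bibitem{LPP} T.~Lam, A.~Postnikov and P.~Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622.

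\bibitem{LP} T.~Lam and P.~Pylyavskyy, \emph{Cell transfer and monomial positivity}, J. Algebraic Combin. \textbf{26} (2007), 209--224.

\bibitem{LN} T.~Le and S.~Nguyen, \emph{Skew hives, skew skeps, skew Schur log-concavity}, arXiv:2608.13544 (2026).

\bibitem{McS} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{NNW} C.~Nguyen, S.~Nguyen and D.~Woodruff, \emph{Shuffle tableaux, Littlewood-Richardson coefficients, and Schur log-concavity}, Algebr. Comb. \textbf{9} (2026), 1119--1137.

\bibitem{NP} S.~Nguyen and P.~Pylyavskyy, \emph{Temperley-Lieb crystals}, arXiv:2402.18716 (2024).

\bibitem{RS} B.~Rhoades and M.~Skandera, \emph{Kazhdan-Lusztig immanants and products of matrix minors}, J. Algebra \textbf{304} (2006), 793--811.

\bibitem{She} S.~Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005).

\bibitem{Spe} D.~E.~Speyer, \emph{$L$-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007 (2026).

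\bibitem{EC2} R.~P.~Stanley, \emph{Enumerative Combinatorics, Vol.~2}, Cambridge University Press, 1999.

\bibitem{Ste} J.~R.~Stembridge, \emph{A concise proof of the Littlewood-Richardson rule}, Electron. J. Combin. \textbf{9} (2002), Note~5.

\end{thebibliography}

\end{document}
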